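# Phase diagrams of the Once-reinforced random walk on graphs with bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which sets of reinforcement parameters can form the transient phase of the Once-reinforced random walk. On any graph, this phase is an $F_\sigma$ set. Conversely, for each $F_\sigma$ subset $A$ of $(1,\infty)$, we build a planar graph with degrees at most three on which the walk with parameter $a>1$ is almost surely transient if $a\in A$ and almost surely recurrent otherwise. In particular, a single graph can have infinitely many phase transitions.

*MSC:* 60K35. *Keywords:* Once-reinforced random walk, recurrence, transience, phase transition, monotonicity.

## 1. Introduction

A reinforced random walk prefers the edges it has already used. One expects a stronger preference to hold the walk closer to its starting point, so that one critical value separates a transient phase from a recurrent one. Rayleigh's principle does not apply to these walks, and this expectation has to be examined model by model.

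It is correct for the linearly Edge-reinforced random walk (ERRW). Recurrence on $\mathbb Z^d$ under strong reinforcement is due to Angel, Crawford and Kozma [2] and to Sabot and Tarrès [16]. Transience under weak reinforcement, for $d\ge3$, is due to Disertori, Sabot and Tarrès [8]. Poudevigne [15] then proved a monotonicity theorem, which shows that the transition is unique.

In the Once-reinforced random walk (ORRW) of Davis [7], the weight of an edge changes from $1$ to $a>1$ at its first crossing. The ORRW is transient for all $a$ on regular trees [9] and on supercritical Galton–Watson trees [4]. Kious and Sidoravicius [12] found the first phase transition, on trees of polynomial growth. Collevecchio, Kious and Sidoravicius [5] then showed that every tree has one critical value, its branching-ruin number, with transience below it and recurrence above it.

On graphs with cycles, the published recurrence and transience results mostly concern extreme values of $a$. Cylinders are recurrent when $a$ is close to $1$ or large [17, 11]. Weak reinforcement gives transience on non-amenable graphs [6] and on $\mathbb Z^d$, $d\ge6$ [10]; see also [3] for a lower bound on the range at every $a$. Sidoravicius conjectured a phase transition on $\mathbb Z^d$, $d\geq3$. These results leave open whether the picture found on trees holds on all graphs and, if not, what replaces it.

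Here, we describe all the possible phase diagrams. The only constraint on the transient phase is to be a countable union of closed sets, even among planar graphs with degrees at most three. We start from the mechanism of [12], where a polynomial number of branches competes with a ruin probability of order $n^{-a}$. We apply it to branches whose ruin exponents are different from their two ends. Amir, Benjamini, Gurel-Gurevich and Kozma [1] had already shown that raising conductances adaptively can make a walk on $\mathbb Z^2$ transient, but their rule is directional and is not the ORRW.

Our graphs are far from homogeneous, and we prove nothing about $\mathbb Z^d$ or cylinders. The result does show that a proof of uniqueness of the transition on $\mathbb Z^d$ cannot rest on a monotonicity valid for all graphs with bounded degree.

## 2. Construction of the graphs and recurrence of simple random walk

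A *component* is a finite connected graph with two marked vertices $u$ and $v$ of degree one, its *terminals*. Components are put *in series* by identifying the terminal $v$ of each with the terminal $u$ of the next. A *chain* is an infinite series of components, rooted at its first terminal.

The smallest components that we use are called *cells*. A cell is either a single edge or, for $n\ge3$, the *bead* $H_n$. The bead is a cycle of length $n$ with two adjacent vertices $u',v'$, together with two pendant edges $uu'$ and $v'v$. Every cell has an automorphism exchanging its terminals.

Given two cells $H,H'$ and positive integers $k,\Lambda,L$, we define a *ladder* as follows. Take two disjoint paths $u=u_0,u_1,\dots,u_k$ and $v=v_0,v_1,\dots,v_k$, the *rails*. For $1\le i\le k$, join $u_i$ to $v_i$ by a *rung*, made of three parts in series:

- $\Lambda$ copies of $H$, from $u_i$ to a vertex $u_i'$;
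- a *middle path* of $2L$ edges, from $u_i'$ to a vertex $v_i'$, with midpoint $m_i$;
- $\Lambda$ copies of $H'$, from $v_i'$ to $v_i$.

We think of $u$ as lying on the left and of $v$ as lying on the right.

Our graphs consist of a half-line $0,1,2,\dots$, with a chain of ladders and paths attached by its root at each vertex $i\ge1$. They are planar, with degrees at most three. They are also recurrent for the simple random walk. Indeed, a chain contains infinitely many cut edges in series, so it has infinite resistance (see [14]). Every excursion into a chain is therefore finite, and the walk observed on the half-line is recurrent.

## 3. The Once-reinforced random walk on these graphs

### 3.1. Main result

Let $G$ be an infinite, connected, locally finite graph with root $o$, and let $a>1$. The ORRW starts at $o$. An edge has weight $a$ if it has already been crossed, in either direction, and weight $1$ otherwise. At each step, the walk crosses an incident edge chosen with probability proportional to its weight. We denote its law by $\mathbb P_a$, or $\mathbb P$.

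The transition probabilities at a given vertex are bounded below. Hence, almost surely, either all vertices are visited infinitely often (*recurrence*) or none is (*transience*).

**Theorem 1.**

*(i) For any graph $G$ as above, the set of $a>1$ for which the ORRW is transient with positive probability is an $F_\sigma$ set.*

*(ii) For any $F_\sigma$ set $A\subset(1,\infty)$, there is a planar graph with degrees at most three, recurrent for the simple random walk, on which the ORRW with parameter $a>1$ is almost surely transient if $a\in A$ and almost surely recurrent if $a\notin A$.*

**Remark 1.** We do not treat the repulsive case $a<1$. We also do not know whether the probability of transience can lie strictly between $0$ and $1$ on some graph.

### 3.2. The idea behind the ladders

On a path, the ORRW reaches distance $\Lambda$ before spending time $s$ at its starting point with probability about $(s/\Lambda)^a$. On a series of beads, the exponent $a$ is replaced by a different exponent, because the edges of a cycle can be discovered in either direction.

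Consider a ladder whose two cells have exponents $\theta$ and $\theta'$. Suppose that the walk has spent time $s$ at $u$ and time $s'$ at $v$. Up to a common factor, it has then crossed about $k(s/\Lambda)^\theta$ rungs from left to right and $k(s'/\Lambda)^{\theta'}$ from right to left. These two numbers must agree, so

$$\log(s'/\Lambda)\approx(\theta/\theta')\log(s/\Lambda).$$

A ladder thus acts on the logarithm of the local time as an affine map, whose slope depends on $a$. Composing such maps produces polynomials in this slope, with signs that we can prescribe.

### 3.3. Examples of phase diagrams

With $A=(2,\infty)$, the transition goes in the wrong direction: the walk is recurrent under weak reinforcement and transient under strong reinforcement. With $A=\{2\}$, it is transient at one parameter only. With $A=\bigcup_{j\ge1}(2j,2j+1)$, there are infinitely many transitions.

There is even a graph on which the walk is transient exactly for rational $a>1$. By (i) and Baire's theorem, there is none on which it is transient exactly for irrational $a>1$.

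### 3.4. Comparison with the ERRW

By [15], the probability that the ERRW is recurrent is a non-increasing function of its initial weights. Its transient phase is therefore an interval. By [5], the same holds for the ORRW on trees. So Theorem 1 relies both on the once-reinforcement rule and on the presence of cycles.

### 3.5. Strategy of the proof of Theorem 1

As in [4, 12, 5], we restrict the walk to subgraphs on which it is driven by independent randomness. Along a chain, the local times at the terminals then form a Markov chain, in the spirit of the Ray–Knight method of Tóth [18]. The walk is recurrent exactly when this Markov chain is absorbed at $0$ from every starting value. Its drift is computed with the martingale used by Sellke [17], and ruin exponents follow by Lamperti's method [13].

We then justify the description of a ladder given in Section 3.2. For a compact set $K$, this yields two kinds of components. *Amplifiers* increase the local time when $a\in K$. *Tests* preserve it when $a\in K$, and bring it to $0$ when $a$ lies in a given interval outside $K$. A suitable chain of amplifiers and tests has transient phase $K$, and attaching chains to a half-line gives countable unions.

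### 3.6. Proof of Theorem 1

**Proof of (i).** The probability that the walk avoids $o$ at all steps between $n$ and $n'$ is continuous in $a$ and non-increasing in $n'$. Its limit $g_n(a)$ as $n'\to\infty$ is therefore upper semicontinuous. The set in (i) is the union of the closed sets $\{g_n\ge1/m\}$ over $n,m\ge1$. ∎

The proof of (ii) requires some preparation.

#### Local times in series

We work in continuous time. Each oriented edge carries an independent Poisson clock of unit rate. This clock runs while the walk is at the tail of the edge, at a speed equal to the current weight, and the walk crosses the edge when it rings. Let $X_t$ be the position of the walk and $\ell_z(t)$ the time spent at $z$.

We will use the following *restriction principle*. Suppose that, up to some time, the walk always re-enters a connected subgraph at the vertex where it left it. Then, up to that time, the walk observed on this subgraph is an initial segment of the ORRW on the subgraph driven by the same clocks. Edge-disjoint subgraphs use independent clocks.

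Put $\delta=a-1$. On a finite graph, given a function $f$, write $\Delta f(z)=\sum_{z'\sim z}(f(z')-f(z))$. Let $\sigma_t(f)$ be the sum of the increments of $f$ along the edges crossed by time $t$, each taken in the direction of its first crossing. Then

$$f(X_t)+\delta\,\sigma_t(f)-a\int_0^t\Delta f(X_r)\,dr \tag{3.1}$$

is a martingale. Indeed, an old edge is crossed at rate $a$ and contributes the increment of $f$, while a new edge is crossed at rate $1$ and contributes $a$ times this increment. All the stopping times to which we apply (3.1) have finite mean.

For the walk on a component $H$ started at $u$, let $T_s=\inf\{t:\ell_u(t)>s\}$ and

$$F_H(s)=\ell_v(T_s).$$

This is a non-decreasing random function with $F_H(0)=0$. Let $h$ be the potential of the unit current between the terminals for unit conductances, so that $h(u)=0$ and $\Delta h=\mathbf 1_u-\mathbf 1_v$. The increments of $h$ are at most $1$ in absolute value, and $R=h(v)$ is the effective resistance. Applying (3.1) to $h$ at time $T_s$ gives

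$$\big|\mathbb E[F_H(s)]-s\big|\le |E(H)|, \tag{3.2}$$

where $|E(H)|$ is the number of edges of $H$.

Consider components in series, with independent functions $F_1,F_2,\dots$. By the restriction principle, the local times at the successive terminals at time $T_s$ are almost surely given by

$$Z_0=s,\qquad Z_j=F_j(Z_{j-1}).$$

On a chain, $T_s<\infty$ if and only if $Z_j=0$ for some $j$. The walk is recurrent if and only if this happens for every integer $s$.

#### Ruin exponents

The *exponent* of a cell is

$$\theta=1+\frac{\delta\sigma}{R},\qquad\text{where }\sigma=\mathbb E[\sigma_\infty(h)].$$

For a single edge, $\theta=a$.

Let us compute the exponent of $H_n$, for which $R=3-1/n$. Each pendant edge contributes $1$ to $\sigma$. Label the cycle $0=u',1=v',2,\dots,n\equiv0$. Up to an additive constant, $h(0)=0$ and $h(j)=(n-j)/n$ for $1\le j\le n$.

The crossed edges of the cycle form a growing arc. If $B$ of them are eventually discovered in the increasing direction, the cycle contributes $2h(B)$ to $\sigma_\infty(h)$. By symmetry, $B$ and $n-B$ have the same law, so the mean contribution is $\mathbb P[0<B<n]$.

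When the arc has $j$ edges and the walk is at one of its ends, the arc next grows at that end with probability $(1+j/a)/(2+j/a)$. Hence $\sigma=3-\pi_n$, where

$$\pi_n=\prod_{j=1}^{n-1}\frac{a+j}{2a+j}.$$

The ratio of the exponent of $H_n$ to the exponent of an edge is therefore

$$\rho_n(a)=1+\frac{a-1}{a}\cdot\frac{1/n-\pi_n}{3-1/n}. \tag{3.3}$$

Every cell has exponent in $(1,2a]$. Moreover, $\pi_n$ is decreasing in $a$ and has order $n^{-a}$ as $n\to\infty$. Consequently:

$$\text{for any }a_0>1\text{, there is }n\text{ such that }\rho_n\text{ is strictly increasing on }[a_0,\infty)\text{, with values in }(1,2]. \tag{3.4}$$

From now on, $I$ is a compact interval in $(1,\infty)$, and all estimates are uniform in $a\in I$.

**Lemma 1.** *Let $(Z_j)$ correspond to a series of copies of one cell with exponent $\theta$, and let $Z_0=s$. Fix $\varepsilon>0$. If $\Lambda$ is large enough and $\Lambda^{1/2}\le s\le\Lambda$, then*

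$$\mathbb P[Z_\Lambda>0]\le(s/\Lambda)^\theta\Lambda^{\varepsilon}, \tag{3.5}$$

$$\mathbb P[Z_\Lambda\ge\Lambda^{1-\varepsilon}]\ge(s/\Lambda)^\theta\Lambda^{-\varepsilon}, \tag{3.6}$$

$$\mathbb P[Z_\Lambda\ge\Lambda^{1+\varepsilon}]\le\Lambda^{-1/\varepsilon}. \tag{3.7}$$

*Moreover, $\mathbb P[Z_\Lambda\le s/2]\le C\Lambda/s$ whenever $s\ge\Lambda\ge1$.*

*Proof.* For the walk on one cell, let $T$ be the first time at which it is at $u$ and has crossed every edge. This time has an exponential tail, and (3.1) gives

$$a\,\mathbb E[\ell_u(T)-\ell_v(T)]=\delta\sigma.$$

After $T$, the walk is a Markov chain with all conductances equal to $a$. As a function of $\ell_u$, the further local time at $v$ is then a compound Poisson process, with jump rate $a/R$ and exponential jumps of mean $R/a$. Thus $D=F(z)-z$ satisfies, as $z\to\infty$ and for every $q\geq2$,

$$\mathbb E[D]=-\frac{\delta\sigma}a+o(1),\qquad \mathbb E[D^2]=\frac{2Rz}a+O(1),\qquad \mathbb E[|D|^q]=O(z^{q/2}).$$

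Expand $(z+D)^p$ to second order on $\{|D|\le z/2\}$, and use the last bound on the complement. We obtain, locally uniformly in $p\ge1$,

$$\mathbb E[F(z)^p]-z^p=\frac{pR}{a}\,z^{p-1}\big(p-\theta+o(1)\big). \tag{3.8}$$

For $z$ in a bounded interval $(0,z_0]$, the left-hand side is bounded, and $\mathbb P[F(z)=0]\ge e^{-z_0}$. So the mean number of $j$ with $0<Z_j\le z_0$ is at most $e^{z_0}$, and these values add a bounded term when we sum (3.8) along the Markov chain.

Let $\varepsilon_1>0$ be small compared with $\varepsilon$ and $\theta-1$. We use (3.8) with $p=\theta-\varepsilon_1$, with $p=1$ and with $p=\theta+\varepsilon_1$. By optional stopping, for all $s,b>0$,

$$\mathbb P\Big[\sup_jZ_j\ge b\Big]\le\frac{s^{\theta-\varepsilon_1}+C}{b^{\theta-\varepsilon_1}},\qquad \sum_j\mathbb P[Z_j>0]\le C(s+1),\qquad \mathbb E\big[Z_\Lambda^{\theta+\varepsilon_1}\big]\ge s^{\theta+\varepsilon_1}-C. \tag{3.9}$$

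For integers $q\geq1$, we also get

$$\mathbb E[Z_{j+1}^q]\le\mathbb E[Z_j^q]+C_q\big(1+\mathbb E[Z_j^{q-1}]\big).$$

By induction, $\mathbb E[Z_\Lambda^q]\le C'_q(s+\Lambda)^q$, and (3.7) follows from Markov's inequality.

Take $b=\Lambda^{1-\varepsilon_1}$. By the second bound in (3.9), from any point below $b$, the Markov chain is absorbed within $O(b)$ steps with probability at least $1/2$. It therefore stays in $(0,b)$ for $\Lambda$ steps with probability at most $C\exp(-\Lambda^{\varepsilon_1}/C)$. Together with the first bound in (3.9), this proves (3.5).

Now let $p=\theta+\varepsilon_1$. By the moment bounds, the event $\{Z_\Lambda>\Lambda^{1+\varepsilon_1}\}$ contributes $o(1)$ to $\mathbb E[Z_\Lambda^p]$. By (3.5), applied with $\varepsilon_1$, the event $\{Z_\Lambda<\Lambda^{1-\varepsilon}\}$ contributes at most $s^\theta\Lambda^{2\varepsilon_1-\varepsilon p}=o(s^p)$. The third bound in (3.9) then gives

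$$\mathbb P[Z_\Lambda\ge\Lambda^{1-\varepsilon}]\ge\tfrac12\,s^p\Lambda^{-(1+\varepsilon_1)p},$$

which implies (3.6).

Finally, by (3.2) and the bound $\mathbb E[D^2]\le C(z+1)$, the variable $Z_\Lambda-s$ is the sum of a term bounded by $C\Lambda$ and a centered term of variance at most $C\Lambda(s+\Lambda)$. The last claim follows from Chebyshev's inequality. ∎

#### The effect of a ladder

Let $\Theta=2\max I$, so that all exponents are at most $\Theta$. Fix $0<\eta\le1/(40\Theta)$, $c\in[1-\eta,1+\eta]$, and two cells $H,H'$ with exponents $\theta,\theta'$. For a large real number $N$, let $\mathcal L_N(H,H',c)$ be the ladder with

$$\Lambda=\lceil N^c\rceil,\qquad L=\lceil N^{1+2\eta}\rceil,\qquad k=\lceil N^{6\Theta\eta}\rceil.$$

For large $N$, it has at most $N^{1+9\Theta\eta}$ edges.

We say that an event holds *with high probability* if it fails with probability at most $N^{-\gamma'}$ for all large $N$. Neither $\gamma'>0$ nor the threshold on $N$ may depend on $a\in I$, or on the numbers $x,y$ below.

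**Lemma 2.** *Fix $\gamma>0$. Let $x,y\in[1-\eta,c-\gamma]$ satisfy*

$$\theta(c-x)\le\theta'(c-y)-\gamma.$$

*For the walk on $\mathcal L_N(H,H',c)$ started at either terminal, with high probability $\ell_v$ reaches $N^y$ before $\ell_u$ reaches $N^x$.*

*Proof.* Write $s=N^x$ and $s'=N^y$. Let $\zeta$ be the first time at which some $u_i$ has local time $2s$ or some $v_i$ has local time $2s'$.

*Step 1: reaching the midpoints.* Until $m_i$ is visited, the restriction principle applies to both halves of the $i$-th rung. Let $\tau_i$ be the local time at $u_i$ that the walk on the left half needs in order to hit $m_i$. Define $\tau_i'$ in the same way for $v_i$ and the right half. All these variables are independent.

Apply Lemma 1 to the $\Lambda$ cells, and then to the $L$ edges with starting value $\Lambda^{1\pm\varepsilon}$. Since $\varepsilon$ is arbitrary, we obtain

$$\mathbb P[\tau_i\le s/2]=pN^{o(1)},\qquad \mathbb P[\tau_i\le2s]=pN^{o(1)},\qquad \mathbb P[\tau_i'\le2s']\le pN^{-\gamma+o(1)}, \tag{3.10}$$

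where $p=N^{-\theta(c-x)-a(1+2\eta-c)}$. Note that $p\ge N^{-5\Theta\eta}$, so $kp\ge N^\eta$.

*Step 2: crossings from right to left.* A *passage* is an excursion from $u_i'$ or $v_i'$ into the middle path which reaches $m_i$. Let $V_i$ be the number of passages in the $i$-th rung which start after the first visit to $m_i$ and before $\zeta$. We condition on the history up to that first visit, assuming that it occurs before $\zeta$.

Let $f$ equal $1$ on the $i$-th middle path, vanish at $u_i$, at $v_i$ and outside the rung, and be harmonic inside the two series of cells. Let $R,R'$ be the resistances of $H,H'$. Then

$$\Delta f=\frac{\mathbf 1_{u_i}-\mathbf 1_{u_i'}}{\Lambda R}+\frac{\mathbf 1_{v_i}-\mathbf 1_{v_i'}}{\Lambda R'},$$

and the sum over all edges of the absolute increments of $f$ is at most $C$. Up to $\zeta$, the local times at $u_i$ and $v_i$ are at most $2\Lambda$. Hence (3.1) shows that the conditional mean of the further time spent in $\{u_i',v_i'\}$ before $\zeta$ is at most $C\Lambda$.

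From either of these vertices, the walk enters the middle path at rate at most $a$. Until it returns or hits $m_i$, the current resistance of the portion of the path between that vertex and the walk is a supermartingale, because weights only increase. This resistance is at most $1$ initially and at least $L/a$ at $m_i$. So the excursion is a passage with probability at most $a/L$, and the conditional mean of $V_i$ is at most $C\Lambda/L\le C'N^{-\eta}$.

Let $U^\to$ and $U^\leftarrow$ be the numbers of complete crossings of middle paths by time $\zeta$, from left to right and from right to left. The two directions alternate, so

$$|U^\to-U^\leftarrow|\le1. \tag{3.11}$$

A crossing from right to left begins with a passage. Either this passage is counted in some $V_i$, or it makes the first visit to $m_i$, in which case $\tau_i'\le2s'$. Also, $m_i$ can be visited before $\zeta$ only if $\tau_i\le2s$ or $\tau_i'\le2s'$. By (3.10),

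$$\mathbb E[U^\leftarrow]\le kp\,N^{-\min(\gamma,\eta)+o(1)}. \tag{3.12}$$

In particular, $\mathbb E[U^\to+U^\leftarrow]\le Ck$.

*Step 3: local times along the rails.* Let $W_t$ be the number of jumps from $u_j$ to $u_{j+1}$ minus the number of reverse jumps. Consider the set made of the vertices $u_i$, $i>j$, and of the left series of cells attached to them. Apart from excursions into a middle path which return to their starting end, the walk enters and leaves this set only through the edge $u_ju_{j+1}$ or by complete crossings. Hence $|W_t|\le1+U^\to+U^\leftarrow$ for $t\le\zeta$.

Let $\chi_t\in\{0,\pm1\}$ be the direction of the first crossing of this edge, with $\chi_t=0$ before it occurs. As for (3.1), the process

$$W_t+\delta\chi_t-a\big(\ell_{u_j}(t)-\ell_{u_{j+1}}(t)\big)$$

is a martingale. Its predictable quadratic variation at $\zeta$ is at most $4a^2s$. By Doob's inequality,

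$$\mathbb E\Big[\sup_{t\le\zeta}|\ell_{u_j}(t)-\ell_{u_{j+1}}(t)|\Big]\le C(\sqrt s+k).$$

The same holds on the other rail, with $s'$ in place of $s$. We have $k\le2N^{3/20}$, and $s,s'$ lie between $N^{79/80}$ and $N^{81/80}$. Summing over $j$ and using Markov's inequality, we find that, with high probability,

$$|\ell_{u_i}(t)-\ell_u(t)|<s/2\quad\text{and}\quad|\ell_{v_i}(t)-\ell_v(t)|<s'/2\qquad\text{for all }i\text{ and all }t\le\zeta. \tag{3.13}$$

*Step 4: crossings from left to right.* The number of $i$ with $\tau_i\le s/2$ and $\tau_i'>2s'$ is binomial, with mean $\mu=kpN^{o(1)}\ge N^{\eta+o(1)}$. With high probability it is at least $\mu/2$.

Suppose that the first visit to a midpoint $m_i$ is made from the left. As the walk advances along the middle path, the edges behind it have weight $a$ and the next edge has weight at least $1$. By the gambler's ruin formula, it reaches $v_i'$ before $u_i'$ with conditional probability at least

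$$\prod_{j=L}^{2L-1}\frac j{j+a}\ge e^{-a}.$$

These attempts take place one after the other. So, with high probability, if $\lceil\mu/2\rceil$ attempts are made, then at least $e^{-a}\mu/4$ of the first $\lceil\mu/2\rceil$ succeed.

Assume that these two events and (3.13) hold, and that $\ell_u$ reaches $s$ at a time $t_0$ before $\ell_v$ reaches $s'$. By (3.13), $t_0<\zeta$ and $\ell_{u_i}(t_0)>s/2$ for all $i$. Each rung with $\tau_i\le s/2$ and $\tau_i'>2s'$ has therefore given rise to an attempt before $t_0$. All these attempts are over at $t_0$, since the walk is then at $u$. Thus

$$U^\to\ge e^{-a}\mu/4=kpN^{o(1)}.$$

By (3.11), (3.12) and Markov's inequality, this has probability at most $N^{-\min(\gamma,\eta)+o(1)}$. ∎

Lemma 2 also applies with the two sides of the ladder exchanged. Put

$$\Phi(x)=c-\frac\theta{\theta'}(c-x).$$

Using the lemma with $y=\Phi(x)-\gamma$, and its mirror image with $y=\Phi(x)+\gamma$, we obtain the following. If $x$ and $\Phi(x)$ both lie in $[1-\eta+\gamma,\,c-2\gamma]$, then, with high probability,

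$$N^{\Phi(x)-\gamma}\le F_{\mathcal L_N(H,H',c)}(N^x)\le N^{\Phi(x)+\gamma}. \tag{3.14}$$

#### Amplifiers and tests

**Lemma 3.** *Let $K\subset(1,\infty)$ be compact and non-empty.*

*(a) For every $\varepsilon>0$, there exist $\beta>0$ and ladders $\mathcal A_N$, with at most $N^{1+\varepsilon}$ edges for large $N$, such that $F_{\mathcal A_N}(N)\ge N^{1+\beta}$ with high probability for $a\in K$.*

*(b) For every compact interval $J\subset(1,\infty)\setminus K$, there exist $\kappa>0$ and components $\mathcal T_N$, each a series of six ladders and a path, such that, with high probability,*

$$F_{\mathcal T_N}(N)\ge N\ \text{ for }a\in K,\qquad\qquad F_{\mathcal T_N}(N^{1+\kappa})=0\ \text{ for }a\in J.$$

*Proof.* Choose $I$ containing $K$, and in case (b) also $J$, in its interior. By (3.4), there is $n$ such that $\rho=\rho_n$ is strictly increasing on $I$, with values in $(1,2]$. Write $e$ for the cell made of one edge. The map $\Phi$ has slope $1/\rho$ for $\mathcal L_N(e,H_n,c)$ and slope $\rho$ for $\mathcal L_N(H_n,e,c)$.

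For (a), take $\eta$ with $9\Theta\eta\le\varepsilon$ and let $\mathcal A_N=\mathcal L_N(e,H_n,1+\eta)$. Then $\Phi(1)=1+\eta(1-1/\rho)$. The claim follows from (3.14) with $\gamma=\beta=\frac\eta2(1-1/\min_I\rho)$.

For (b), choose an interval $[a_1,a_2]\subset I\setminus K$ containing $J$ in its interior. The polynomial $(r-\rho(a_1))(r-\rho(a_2))$ is positive on $\rho(K)$ and negative on $\rho(J)$. By compactness, a positive multiple of it, say $q(r)=q_1+q_2r+q_3r^2$, satisfies

$$(\rho-1)q(\rho)\ge4\ \text{ on }K,\qquad(\rho-1)q(\rho)\le-4\ \text{ on }J. \tag{3.15}$$

Define the affine maps

$$P_b(\xi)=b-\frac{b-\xi}{\rho},\qquad Q_b(\xi)=b-\rho(b-\xi).$$

For all real numbers $b,b',\xi,w$,

$$Q_{b-b'}\big(P_b(\xi)+w\big)=\xi+\rho w+(\rho-1)b'.$$

Applying this identity three times gives, for any $M$,

$$Q_{M-q_1}\circ Q_{2M-q_2}\circ Q_{3M-q_3}\circ P_{3M}\circ P_{2M}\circ P_M(\xi)=\xi+(\rho-1)q(\rho). \tag{3.16}$$

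We claim that, if $M$ is large and $\xi\in[0,1]$, the input and the output of each of these six maps lie at least $1$ below its index. Let $\xi_0=\xi$ and $\xi_j=P_{jM}(\xi_{j-1})$. Both $\xi_{j-1}$ and $\xi_j$ lie at least $(M-1)/2$ below $jM$. The input and the output of $Q_{jM-q_j}$ differ from $\xi_j$ and $\xi_{j-1}$, respectively, by amounts bounded independently of $M$. This proves the claim, and we fix such an $M$.

Let $\eta=1/(40\Theta)$. Choose $\kappa\le\eta/2$ so small that $\xi\mapsto1+\kappa\xi$ sends all the indices, inputs and outputs above into $[1-\eta/2,1+\eta/2]$. Under this change of variable, $P_b$ is the map $\Phi$ of $\mathcal L_N(e,H_n,1+\kappa b)$, and $Q_b$ is that of $\mathcal L_N(H_n,e,1+\kappa b)$. Put the six corresponding ladders in series, in the order in which the maps act in (3.16).

We apply (3.14) to each ladder with $\gamma=\kappa/200$, using the monotonicity of the functions $F$. All slopes are at most $2$, so the accumulated error in the exponent is at most $63\gamma<\kappa/3$. In particular, the hypotheses of (3.14) hold at each step. By (3.15) and (3.16), with high probability:

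- for $a\in K$, the six ladders send $N$ to at least $N^{1+3\kappa}$;
- for $a\in J$, they send $N^{1+\kappa}$ to at most $N^{1-2\kappa}$.

We complete $\mathcal T_N$ with a path of $\lceil N^{1-\kappa}\rceil$ edges. With high probability, this path sends $N^{1+3\kappa}$ to at least $N$, by the last claim of Lemma 1, and sends $N^{1-2\kappa}$ to $0$, by (3.5). ∎

**Proof of (ii).** We first fix a non-empty compact set $K\subset(1,\infty)$. We build a chain $G_K$ on which the walk is transient with probability at least $1/2$ if $a\in K$, and almost surely recurrent if $a\in(1,\infty)\setminus K$.

Let $J_1,J_2,\dots$ be compact intervals in $(1,\infty)\setminus K$ such that each point of this set lies in infinitely many of them. Let $\mathcal T^j_N$ and $\kappa_j$ be given by Lemma 3(b) for $J_j$. Let $\mathcal A^j_N$ and $\beta_j$ be given by Lemma 3(a) with $\varepsilon=\kappa_j/4$. Choose $N_j$ so large that, for all $N\ge N_j$:

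- each conclusion of Lemma 3(b) for $\mathcal T_N^j$ fails with probability at most $2^{-j-2}$;
- the failure probabilities of the amplifiers $\mathcal A^j$ with indices $N,\ N^{1+\beta_j},\ N^{(1+\beta_j)^2},\dots$ sum to at most $2^{-j-2}$;
- $N^{\beta_j}\ge2$, and $\mathcal A^j_N$ has at most $N^{1+\kappa_j/4}$ edges.

We build the chain in stages, keeping track of a *scale* $N$, initially equal to $N_1$. In stage $j$, we repeatedly append $\mathcal A_N^j$ and replace $N$ by $N^{1+\beta_j}$. We stop as soon as

$$N\ge N_{j+1},\qquad N^{\kappa_j/2}\ge2^j,\qquad\text{and the chain has at most }N^{1+\kappa_j/2}\text{ edges}. \tag{3.17}$$

This eventually happens, because the scale at least doubles at each step, so the amplifiers of stage $j$ have at most $2N^{1+\kappa_j/4}$ edges in total. We then append $\mathcal T_N^j$ and begin stage $j+1$ at the same scale.

Let $a\in K$. With probability at least $1-\sum_j2\cdot2^{-j-2}=1/2$, every component sends its scale to at least the next scale. On this event, the local times started from $Z_0=N_1$ never vanish, and the walk is transient.

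Let $a\notin K$, fix $Z_0=s$, and take $j$ with $a\in J_j$. Let $N$ be the scale of the $j$-th test. By (3.2) and (3.17), the local time at the first terminal of this test has mean at most $s+N^{1+\kappa_j/2}$. It therefore exceeds $N^{1+\kappa_j}$ with probability at most $(s+1)2^{-j}$. So the local time after the test is non-zero with probability at most $(s+2)2^{-j}$. Since $j$ can be taken arbitrarily large, the local times almost surely reach $0$. This holds for every integer $s$, so the walk is recurrent.

Finally, let $A\subset(1,\infty)$ be an $F_\sigma$ set. The ORRW on the half-line is recurrent, by (3.5) and monotonicity in $s$, and this settles the case $A=\emptyset$. Otherwise, write $A=\bigcup_{i\ge1}K_i$, where the $K_i$ are non-empty compact sets and each of them appears infinitely often in the list. Let $G$ be the half-line, rooted at $0$, with a copy of $G_{K_i}$ attached at $i$ for each $i\ge1$. By Section 2, $G$ is planar, has degrees at most three and is recurrent for the simple random walk. The restriction principle applies to the half-line and to each chain, and the corresponding walks are independent.

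If $a\notin A$, all these walks are almost surely recurrent. The walk on $G$ then comes back from every excursion into a chain. It thus runs through the whole trajectory of the walk on the half-line, and is recurrent.

If $a\in A$, infinitely many chains have a walk which is transient with probability at least $1/2$. Almost surely, one of these walks is transient. The root of the corresponding chain is then visited only finitely often by the walk on $G$, which is therefore transient. ∎
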